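\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ppi}{\widetilde{\pi}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
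\DeclareMathOperator{\val}{val}

\begin{document}

\begin{frontmatter}

\title{$A$-expansions of Drinfeld modular forms over arbitrary global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrov constructed a family of Drinfeld cusp forms with $A$-expansions for $A=\Fq[T]$. We prove his theorem for every global function field and every place at infinity. We then prove a converse in the same generality: we determine all modular and quasi-modular forms of positive weight that have an $A$-expansion. The group may be any subgroup of finite index in $\SL_2(A)$, congruence or not, and the expansion may involve any set of exponents. Among the consequences are: (i)~explicit Hecke eigenforms of level one for every $A$; (ii)~an explicit complement to the double-cuspidal forms in level one; (iii)~a disproof of the identity between his forms and Poincar\'e series that Petrov proposed.
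\end{abstract}

\end{frontmatter}

\section{Introduction}

The expansion of a Drinfeld modular form at infinity is indexed by integers, whereas the Hecke operators are indexed by ideals. Petrov \cite{Pet1} studied forms that have a second expansion, indexed by monic polynomials, on which the Hecke action can be read off. Let $A=\Fq[T]$, let $p$ be the characteristic and $\ppi$ the Carlitz period, and write $G_n(t_a)=\ppi^{-n}\sum_{b\in A}(az+b)^{-n}$. His main result \cite[Thm.~1.3]{Pet1} is that
\begin{equation}\label{petrov}
\sum_{a\ \mathrm{monic}}a^{k-n}G_n(t_a)
\end{equation}
is a cusp form of weight $k$ and type $n$ for $\GL_2(A)$ whenever
\begin{equation}\label{P}
k-2n\ \text{is a positive multiple of}\ q-1\quad\text{and}\quad 1\le n\le p^{\val_p(k-n)}.
\end{equation}
His proof checks the functional equation on generators of $\GL_2(\Fq[T])$, which have no counterpart for other rings. We extend the theorem to all rings $A$, and we find all forms that have an expansion of this kind.

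We first fix notation. From now on $K$ is any global function field with constant field $\Fq$, $\infty$ is a place of any degree, and $A$ is the ring of functions regular away from $\infty$. Ideals are non-zero, $|\fa|=\#A/\fa$, and the absolute value at $\infty$ satisfies $|a|=|aA|$. We fix a set $\cB$ of ideals representing the $h_A$ ideal classes. As usual, $\CC$ is the completed algebraic closure of $K_\infty$, $\Omega=\CC\setminus K_\infty$, and $|z|_i$ is the distance from $z$ to $K_\infty$. The groups $\Gamma(\fn)\subset\Gamma_1(\fn)\subset\Gamma_0(\fn)$ are taken inside $\SL_2(A)$. A primed sum omits the term with vanishing denominator. Quasi-modular forms are recalled in Section~\ref{props}.

For a fractional ideal $\fa$ and $n\ge1$ put
\[
\cG_n(\fa)=\sum_{x\in\fa^{-1}}\frac1{(z+x)^n},\qquad t_\fa=\cG_1(\fa),\qquad t=t_A .
\]
By the theory of Goss polynomials \cite[\S3]{Gek2}, $\cG_n(\fa)$ is a monic polynomial of degree $n$ in $t_\fa$ without constant term. If $\fa\subset A$, then $t_\fa$ is a power series in $t$ of order $|\fa|$.

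\begin{definition}\label{defexp}
An \emph{$A$-expansion} is a series
\begin{equation}\label{aexp}
f=c_0+\sum_{\fa\subset A}\ \sum_{n\ge1}c_n(\fa)\,\cG_n(\fa)\in\CC[[t]]
\end{equation}
with coefficients in $\CC$, such that for each $\fa$ only finitely many $c_n(\fa)$ are non-zero. Its \emph{exponents} are the $n\ge1$ for which $c_n$ is not identically zero. A form \emph{has} this $A$-expansion if it is $A$-periodic with $t$-expansion~\eqref{aexp}.
\end{definition}

Thus each ideal $\fa$ contributes an arbitrary polynomial in $t_\fa$ without constant term, and no growth condition is imposed. For $A=\Fq[T]$ we have $\cG_n(aA)=\ppi^na^nG_n(t_a)$, so Petrov's definition is the case of a single exponent.

The first examples were the Eisenstein series of Goss \cite{Go1}, Gekeler's false Eisenstein series \cite{Gek2}, and L\'opez's expansions of $h$ and $\Delta$ \cite{Lop1}. After \cite{Pet1}, Petrov showed that \eqref{petrov} stays quasi-modular when the upper bound on $n$ in \eqref{P} is dropped \cite{Pet2}. Related series arise from vectorial modular forms \cite{PP,Pel}, from twists by Dirichlet characters \cite{Per}, and in higher rank \cite{GU}. All of these later results concern $\Fq[T]$. For general $A$, the closest results we know are those on Eisenstein series and on the false Eisenstein series of weight two; see \cite{Gek1,GV}.

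A \emph{lattice} is a finitely generated $A$-submodule of rank two in the space $K^2$ of row vectors. A \emph{test function} is a map $\varphi\colon K^2\to\CC$ that vanishes outside some lattice and is periodic under some lattice. We put $\varphi^\gamma(v)=\varphi(v\gamma^{-1})$, and we write matrices as $\gamma=\mat{\alpha}{\beta}{c}{d}$.

\begin{theorem}\label{construct}
Let $1\le n\le k$ and let $\varphi$ be a test function. The iterated sum
\[
f_{k,n}(\varphi)=-\sum_{a\in K}a^{k-n}\sideset{}{'}\sum_{b\in K}\frac{\varphi(a,b)}{(az+b)^n}
\]
converges to a quasi-modular form of weight $k$ for the stabilizer of $\varphi$ in $\SL_2(A)$. Suppose further that $n<k$, that $n\le p^{\val_p(k-n)}$, and that $\varphi(0)=0$ if $k=2n$. Then $f_{k,n}(\varphi)$ is a cusp form, and for all $\gamma\in\GL_2(K)$
\begin{equation}\label{law}
f_{k,n}(\varphi)(\gamma z)=(\det\gamma)^{n-k}(cz+d)^k f_{k,n}(\varphi^\gamma)(z).
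\end{equation}
\end{theorem}

Petrov's theorem is the case where $A=\Fq[T]$ and $\varphi$ is the characteristic function of $A^2$. The converse requires one more definition.

\begin{definition}\label{defper}
A function $\kappa$ on the ideals of $A$ is \emph{periodic of degree $w$ modulo $\fn$} if for every $\fb\in\cB$ there is a function $\phi_\fb\colon\fb/\fn\fb\to\CC$ with
\[
\kappa(a\fb^{-1})=a^w\phi_\fb(a)\qquad(0\ne a\in\fb).
\]
\end{definition}

The $\phi_\fb$ are determined by $\kappa$. They may be prescribed freely, subject to $\phi_\fb(\zeta a)=\zeta^{-w}\phi_\fb(a)$ for $\zeta\in\Fq^\times$.

\begin{theorem}\label{main}
Let $k\ge1$ and let $f$ be an $A$-expansion \eqref{aexp}.
\begin{enumerate}
\item[\textup{(i)}] If $f$ is the expansion of a quasi-modular form of weight $k$ for some subgroup of finite index in $\SL_2(A)$, then this form is quasi-modular for $\Gamma_1(\fn)$ for some $\fn$.
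\item[\textup{(ii)}] $f$ is the expansion of a quasi-modular form of weight $k$ for $\Gamma_1(\fn)$ if and only if the following hold: $c_n=0$ for $n>k$; for $1\le n\le k$ the function $c_n$ is periodic of degree $k-2n$ modulo $\fn$, with associated functions $\phi_{n,\fb}$; and
\[
c_0=-\sum_{\fb\in\cB}\phi_{k,\fb}(0)\sideset{}{'}\sum_{b\in\fb}b^{-k}.
\]
\item[\textup{(iii)}] Such a form is modular if and only if every exponent $n<k$ satisfies $n\le p^{\val_p(k-n)}$ and, when $k$ is even, $\sum_{\fb\in\cB}\phi_{k/2,\fb}(0)=0$. It is then a cusp form if and only if $c_k=0$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{proof}. In Section~\ref{conseq} we deduce:
\begin{itemize}
\item explicit eigenforms of level one, and the dimension of the space of level one forms with $A$-expansions (Corollaries~\ref{eigen} and~\ref{dim});
\item a complement to the double-cuspidal forms for every $A$ (Theorem~\ref{single});
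\item the failure of the identity with Poincar\'e series proposed in \cite{Pet2}, for each $n$ and all but finitely many $k$ satisfying \eqref{P} (Theorem~\ref{poincare}).
\end{itemize}

\section{Properties of $A$-expansions}\label{props}

Fix $k\ge1$. Consider functions $F(z,y)=\sum_{i=0}^{l}F_i(z)(z-y)^{-i}$ on $\Omega\times\mathbb P^1(K)$ with holomorphic coefficients $F_i$. Since
\[
\frac1{\gamma z-\gamma y}=\frac{cz+d}{\det\gamma}\Bigl(\frac{cz+d}{z-y}-c\Bigr),
\]
the group $\GL_2(K)$ acts on them by $(F|\gamma)(z,y)=(cz+d)^{-k}F(\gamma z,\gamma y)$. Let $\Gamma\subset\SL_2(A)$ have finite index. We call $f=F_0=F(\cdot,\infty)$ a \emph{quasi-modular form} of weight $k$ for $\Gamma$ if $F$ is fixed by $\Gamma$ and, for every $\gamma\in\GL_2(K)$, the coefficients of $F|\gamma$ are bounded as $|z|_i\to\infty$. Taking $y=\gamma^{-1}\infty$ gives the familiar functional equation (compare \cite{BP,CG})
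\begin{equation}\label{qm}
(cz+d)^{-k}f(\gamma z)=\sum_iF_i(z)\Bigl(\frac c{cz+d}\Bigr)^i\qquad(\gamma\in\Gamma).
\end{equation}
The orbit $\Gamma\infty$ is infinite, so $f$ determines $F$. We write $F=f^*$ and $f|\gamma=(f^*|\gamma)(\cdot,\infty)$. The form is \emph{modular} if $f^*=f$. For upper triangular $\gamma$ we always have $f|\gamma=d^{-k}f(\gamma z)$.

Let $\cM$ be the space of quasi-modular forms of weight $k$ for all such $\Gamma$, and $\cM^c$ the subspace of forms for congruence subgroups. Both are stable under $\GL_2(K)$. For large $R$, the function $t$ identifies $\{|z|_i\ge R\}/A$ with a punctured disc \cite[Ch.~V]{Gek1}. An $A$-periodic element of $\cM$ therefore has a $t$-expansion, and we identify it with that expansion. We use the matrices
\[
u(x)=\mat{1}{x}{0}{1},\qquad l(x)=\mat{1}{0}{x}{1},\qquad\delta(x)=\mat{x}{0}{0}{x^{-1}}.
\]
Translations commute and have order dividing $p$, so they act by commuting unipotent operators. This gives a fact that we use often:
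\begin{quote}
$(\ast)$ A non-zero finite-dimensional $\CC$-representation of a group of translations has a non-zero fixed vector.
\end{quote}

\begin{lemma}\label{noconst}
The space $\cM$ contains no non-zero constant. If $\fp$ is a prime, then $\cM$ contains no non-zero finite-dimensional subspace that is stable under translation by $\bigcup_j\fp^{-j}$.
\end{lemma}

\begin{proof}
Let $f$ be constant, and take $\gamma\in\Gamma$ with $c\neq0$. Apply \eqref{qm} to $\gamma u(x)$, where $u(x)\in\Gamma$ and $|x|\to\infty$. The left side tends to $0$ and the right side to $f$. For the second claim, $(\ast)$ would give a non-zero form with a non-discrete group of periods, and such a form is constant.
\end{proof}

The function $1/t_\fa=z\prod_{0\ne x\in\fa^{-1}}(1-z/x)$ is additive with kernel $\fa^{-1}$. If $|z|$ is minimal in $z+\fa^{-1}$, then $|1-z/x|=\max(1,|z/x|)$. Hence
\begin{equation}\label{decay}
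|t_\fa(z)|\le C(\fa,s)\,|z|_i^{-s}\qquad\text{for every }s\ge1 .
\end{equation}
Additivity also gives $t(z+x)=t/(1+\lambda_xt)$ for $x\in K/A$, with distinct constants $\lambda_x$. Thus $K/A$ acts continuously on $\CC[[t]]$. The invariants of $\fa^{-1}/A$ are $\CC[[t_\fa]]$, because $t_\fa$ is invariant and has order $|\fa|$.

For an $A$-expansion $f$ and an ideal $\fd$, let $f_\fd$ consist of $c_0$ and the terms with $\fd\mid\fa$. Fix a prime $\fp$ with valuation $v$. Write $f_{\ge j}=f_{\fp^j}$, and let $f^{[j,n]}$ consist of the terms of exponent $n$ with $v(\fa)=j$. Choose a generator $e$ of a power $\fp^r$ with $r\ge1$, and put $\eta=\mat{e^{-1}}{0}{0}{1}$. For $\fp^{-j}$-periodic $g$ define
\begin{equation}\label{U}
Ug=\sum_{x\in\fp^{-j}/\fp^{r-j}}g\Bigl(\frac{z+x}e\Bigr)=\sum_xg|\eta\,u(x).
\end{equation}
This operator first sums the translates of $g$ by $\fp^{-j-r}/\fp^{-j}$ and then substitutes $z/e$ for $z$. It therefore acts continuously on $\CC[[t_{\fp^j}]]$. The first step sends $\cG_n(\fa)$ to $\cG_n(e\fa)$ if $v(\fa)=j$. It kills constants and the $\cG_n(\fa)$ with $v(\fa)>j$, since each translate then occurs a multiple of $p$ times. The second step sends $\cG_n(e\fa)$ to $e^n\cG_n(\fa)$. As in \cite[\S2]{Pet1} and \cite[\S4]{Go2}, we obtain
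\begin{equation}\label{Us}
U^sf_{\ge j}=\sum_ne^{ns}f^{[j,n]}\qquad(s\ge1).
\end{equation}

For $A=\Fq[T]$ and one fixed exponent, the next result is due to L\'opez and Petrov \cite{Lop2,Pet1}. Whether the exponent itself is unique was left open in \cite{Pet1}; see also \cite[\S2.3]{dV}.

\begin{theorem}\label{uniq}
If an $A$-expansion is zero in $\CC[[t]]$, then all its coefficients vanish.
\end{theorem}

\begin{proof}
Clearly $c_0=0$. Suppose that $f_{\ge j}=0$. A given power of $t$ occurs in only finitely many $f^{[j,n]}$, and the numbers $e^n$ are distinct. So \eqref{Us} forces $f^{[j,n]}=0$ for all $n$, and hence $f_{\ge j+1}=0$. By induction every $f^{[j,n]}$ vanishes.

Fix $\fa$, $n$ and $R>n|\fa|$. Applying this successively at all primes of norm at most $R$ gives $\sum_{\fa'}c_n(\fa\fa')\cG_n(\fa\fa')=0$, where $\fa'$ has no prime factor of norm at most $R$. The terms with $\fa'\ne A$ have order greater than $R$, while $\cG_n(\fa)$ has order at most $n|\fa|$. Thus $c_n(\fa)=0$.
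\end{proof}

\begin{lemma}\label{bound}
If $f\in\cM$ has an $A$-expansion, then its exponents are at most $k$. If $f$ is a cusp form for a congruence subgroup, they are at most $k/2$.
\end{lemma}

\begin{proof}
We adapt Hecke's estimate. Implied constants do not depend on $z$. As $h_A$ is finite, there is a finite set $\Xi\subset\SL_2(K)$, containing $1$, such that every non-zero row vector is proportional to the bottom row of an element of $\Xi\,\SL_2(A)$.

We claim that for every $z$ some $\sigma\in\Xi\,\SL_2(A)$ satisfies $|\sigma z|_i\gg1$. We may assume that $\rho=|z|_i<1$. Choose $x\in K_\infty$ with $|z-x|=\rho$. The box principle gives a non-zero $(c',d')\in A^2$ with $|c'|\ll\rho^{-1/2}$ and $|c'x+d'|\ll\rho^{1/2}$, so $|c'z+d'|^2\ll\rho$. Write $(c',d')=\lambda(c,d)$, where $(c,d)$ is the bottom row of $\sigma\in\Xi\,\SL_2(A)$. Then $\lambda$ lies in a fixed fractional ideal, so $|\lambda|\gg1$. Hence $|\sigma z|_i=\rho/|cz+d|^2\gg1$.

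Now $f(z)=(cz+d)^{-k}(f^*|\sigma^{-1})(\sigma z,\sigma\infty)$, and only finitely many functions $f^*|\sigma^{-1}$ occur. Their coefficients are bounded at infinity and periodic under a cocompact subgroup of $K_\infty$, so they are bounded on each set $\{|z|_i\ge\epsilon\}$. Also $|cz+d|\gg\min(1,|z|_i)$, because $(c,d)$ lies in a fixed lattice. Therefore $|f(z)|\ll\max(1,|z|_i^{-k})$. For a cusp form, \eqref{decay} gives
\[
|f(z)|\,|z|_i^{k/2}=|(f|\sigma^{-1})(\sigma z)|\,|\sigma z|_i^{k/2}\ll1 .
\]

Take $j=0$ in \eqref{U}. On $\{|z|_i\ge1\}$ we get $|U^sf|\ll|e|^{sk}$, and $|U^sf|\ll|e|^{sk/2}$ for a cusp form. By Cauchy's estimate, each fixed $t$-coefficient of $U^sf$ obeys the same bound as $s\to\infty$. By \eqref{Us} this coefficient is a polynomial in $e^s$. So $f^{[0,n]}=0$ for $n>k$, respectively for $n>k/2$. Since $\fp$ is arbitrary, Theorem~\ref{uniq} finishes the proof.
\end{proof}

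\begin{coro}\label{pieces}
If $f\in\cM$ has an $A$-expansion, then $f^{[j,n]}=Q(U)f_{\ge j}$ for a polynomial $Q$ with $Q(0)=0$. All $f^{[j,n]}$ and $f_{\ge j}$ lie in $\cM$, and they lie in $\cM^c$ if $f$ does.
\end{coro}

\begin{proof}
Use \eqref{Us}, interpolation at $0,e,\dots,e^k$, and induction on $j$.
\end{proof}

The last lemma of this section concerns arbitrary power series. Put $N_\fa g=\sum_{x\in\fa^{-1}/A}g(z+x)$.

\begin{lemma}\label{inj}
Let $W\subset\CC[[t]]$ be a finite-dimensional space containing no non-zero constant. Then $N_{\fp^2}$ is injective on $W$ for all but finitely many primes $\fp$.
\end{lemma}

\begin{proof}
Constants are killed by $N_{\fp^2}$, so we may remove constant terms and assume that $W\subset M:=t\,\CC[[t]]$. Suppose that the kernel $W_\fp$ is non-zero for infinitely many $\fp$. The spaces $\sum_{|\fp|>R}W_\fp$ are then non-zero and decrease with $R$, so they have a common element $g\ne0$. We have $N_{\fa\fb}=N_\fa N_\fb$ for coprime ideals. Hence for every $s$ there are pairwise coprime ideals $\fa_1,\dots,\fa_s$ with $N_{\fa_i}g=0$. Let $\fa$ be their product and $H=\fa^{-1}/A=\bigoplus_i\fa_i^{-1}/A$.

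By Vandermonde's determinant, the series $t/(1+\lambda_xt)$ with $x\in H$ form a basis of $M/t_\fa M$, and hence of $M$ over $\CC[[t_\fa]]$. So $M$ is a free $\CC[H]$-module. The kernel of $N_{\fa_i}$ on $M$ is therefore $J_iM$, where $J_i$ is the augmentation ideal of $\CC[\fa_i^{-1}/A]$, and $\bigcap_iJ_iM=J_1\cdots J_sM$. Each $J_i$ raises the order in $t$. Thus $t^{s+1}\mid g$ for all $s$, a contradiction.
\end{proof}

\section{Consequences of Theorems \ref{construct} and \ref{main}}\label{conseq}

\subsection{Eigenforms of Level One}

For a lattice $Y$, let $\GL(Y)$ be its stabilizer in $\GL_2(K)$, and write $f_{k,n}(Y)$ for the series attached to its characteristic function. For $Y=\fc\oplus\fc'$ and $n<k$ we have
\begin{equation}\label{split}
f_{k,n}(\fc\oplus\fc')=-\sum_{0\ne a\in\fc}a^{k-2n}\,\cG_n(a\fc'^{-1}).
\end{equation}

\begin{coro}\label{eigen}
Assume \eqref{P}. Then $f_{k,n}(Y)$ is a non-zero cusp form of weight $k$ and type $n$ for $\GL(Y)$. For every prime $\fp$ it satisfies the Hecke relation
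\[
\sum_{Y'\subset Y,\ Y/Y'\cong A/\fp}f_{k,n}(Y')=f_{k,n}(Y).
\]
\end{coro}

\begin{proof}
The weight and type are read off from \eqref{law}. Some $Y\gamma$ has the form $\fc\oplus\fc'$ with $\fc\subset\fc'$, so the form is non-zero by \eqref{split} and Theorem~\ref{uniq}. Finally, a vector of $Y$ lies in either $1$ or $|\fp|+1$ of the lattices $Y'$, and both numbers are $1$ modulo $p$.
\end{proof}

For $\fp=(\wp)$ and $f=f_{k,n}(A^2)$, the relation and \eqref{law} give
\[
\wp^kf(\wp z)+\sum_{b\bmod\wp}f\Bigl(\frac{z+b}\wp\Bigr)=\wp^nf(z),
\]
as in \cite{Pet1}. When $\fn=A$, the functions $\phi_{n,\fb}$ of Theorem~\ref{main} are constants. Together with Theorem~\ref{uniq} this yields the following count.

\begin{coro}\label{dim}
The modular forms of weight $k$ for $\SL_2(A)$ with an $A$-expansion form a direct sum over the exponents. An integer $n\ge1$ can contribute only if $q-1$ divides $k-2n$ and either $n=k$, or $n<k$ and $n\le p^{\val_p(k-n)}$. Its summand then has dimension $h_A$ if $k\ne2n$, and $h_A-1$ if $k=2n$. \qed
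\end{coro}

\subsection{Cusp Forms Modulo Double-Cuspidal Forms}

Let $S_{k,1}$ denote the cusp forms of weight $k$ and type $1$, and $S^2_{k,1}$ those that vanish at least twice at every cusp. The next theorem extends \cite[\S3.1]{Pet1}.

\begin{theorem}\label{single}
If $k-2$ is a positive multiple of $q-1$, then for every lattice $Y$
\[
S_{k,1}(\GL(Y))=S^2_{k,1}(\GL(Y))\oplus\bigoplus_{\fb\in\cB}\CC\,f_{k,1}(\fb Y).
\]
\end{theorem}

\begin{proof}
The cusps of $\GL(Y)$ are its orbits on the lines $\ell\subset K^2$. They correspond bijectively to the ideal classes through $\ell\mapsto Y/(Y\cap\ell)$. Given $\ell$, choose $\gamma$ with $\ell\gamma=0\oplus K$ and $Y\gamma=\fc\oplus\fc'$. The cusp then has the class of $\fc$, and its parameter is $t_\fd$ with $\fd=\fc\fc'^{-1}$. By \eqref{law} and \eqref{split}, the expansion of $f_{k,1}(\fb Y)$ there is a non-zero multiple of
\[
\sum_{0\ne a\in\fb\fc}a^{k-2}\,t_{a(\fb\fc)^{-1}\fd}.
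\]
The $a$-th term has order $|a(\fb\fc)^{-1}|$ in $t_\fd$. So the sum has a simple zero exactly when $\fb\fc$ is principal. Each of the $h_A$ forms thus has a simple zero at exactly one of the $h_A$ cusps, and each cusp occurs once.
\end{proof}

\subsection{Poincar\'e Series}

In this subsection $A=\Fq[T]$. The Poincar\'e series $P_{k,n}$ of \cite[\S4]{Pet2} is the sum of $G_n(t_1)|\gamma$ over $u(A)\backslash\SL_2(A)$. Equivalently,
\begin{equation}\label{Pkn}
\ppi^nP_{k,n}=\sum_{\mat{a}{b}{c}{d}\in\SL_2(A)}(az+b)^{-n}(cz+d)^{n-k}.
\end{equation}
Petrov proposed there that under \eqref{P} the series \eqref{petrov} equals $-P_{k,n}$, and he proved this for $k-2n=q-1$.

\begin{theorem}\label{poincare}
Assume \eqref{P}, and let $p^s$ be the least power of $p$ with $p^s\ge n$. If $k-2n>p^s(q^2-1)$, then $P_{k,n}$ and the series \eqref{petrov} are linearly independent.
\end{theorem}

For $n=1$ the condition is $k\ge q^2+q$. These are exactly the weights in \eqref{P} for which $\dim S_{k,1}(\GL_2(A))>1$.

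\begin{proof}
Put $w=k-2n$, and let $0\le j<w$. Let $r_j(g)$ be the residue of $z^{n-1+j}g(z)\,dz$ on the annulus $1<|z|<q$. Our series converge uniformly on affinoids, so $r_j$ can be computed term by term, as the sum of the residues in $|z|\le1$. This gives
\[
r_j\bigl(f_{k,n}(A^2)\bigr)=-\binom{n-1+j}{j}\sum_{\nu\ge0}Z_\nu,\qquad Z_\nu=\sum_{\deg a=\nu}a^{w-j}\sum_{\deg b\le\nu}b^j .
\]

The differential attached to a term of \eqref{Pkn} has poles at most at $-b/a$ and $-d/c$ in $\mathbb P^1$. It contributes only if exactly one of these points lies in $|z|\le1$. If $|b|>|a|$ and $|d|\le|c|$, then $|ad|<|bc|=1$, so $a=0$. The residue then vanishes because $n-1+j<k-n-1$. If $|b|\le|a|$ and $|d|>|c|$, then $|bc|<|ad|=1$, so $c=0$, $a=d^{-1}\in\Fq^\times$ and $b\in\Fq$. Hence
\[
r_j(\ppi^nP_{k,n})=\binom{n-1+j}{j}Z_0 .
\]

Take $j=p^s(q-1)$ and $j=p^s(q^2-1)$. In both cases $Z_0=1$, and the binomial coefficient is $1$ by Lucas' theorem. For a finite additive group $V\neq0$ in $\CC$, the function $\sum_{b\in V}(X-b)^{-1}$ is a non-zero constant divided by $\prod_{b\in V}(X-b)$. So $\sum_{b\in V}b^i$ vanishes for $i<\#V-1$ and does not vanish for $i=\#V-1$. For the first value of $j$ it follows that $Z_\nu=0$ for all $\nu\ge1$. For the second, $Z_\nu=0$ for $\nu\ge2$, but $Z_1\ne0$, because $\sum_{\deg a=1}a^{w-j}=-\sum_{x\in\Fq}(T+x)^{w-j}$ has constant term $1$. The two residues are therefore $(1,1)$ for $\ppi^nP_{k,n}$ and $-(1,1+Z_1)$ for $f_{k,n}(A^2)$.
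\end{proof}

\section{The Proof of Theorems \ref{construct} and \ref{main}}\label{proof}

\subsection{The Construction}

We keep Petrov's idea of summing first over finite additive groups \cite[\S4]{Pet1}. We show that the sum does not depend on the finite group, and this makes generators of $\GL_2(A)$ unnecessary.

\begin{lemma}\label{power}
Let $V\subset K^2$ be a finite subgroup of order greater than $p^m$. Then every polynomial of degree at most $m$ in two variables sums to zero over each coset of $V$.
\end{lemma}

\begin{proof}
Write the polynomial in the coordinates with respect to an $\mathbb F_p$-basis of $V$. Each monomial omits some coordinate, and the sum over that coordinate is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{construct}]
Put $m=k-n$. For $a\ne0$, the inner sum in $f_{k,n}(\varphi)$ is a combination, with bounded coefficients, of values $\cG_n(\fc)(az+b)$ for a fixed $\fc$. Since $|az+b|_i=|a||z|_i$, the estimate \eqref{decay} shows that the series converges uniformly on each set $\{|z|_i\ge\epsilon\}$. It is holomorphic and bounded there, and for $m>0$ it tends to $0$ as $|z|_i\to\infty$.

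Fix $z$. Let $R(a,b)=P(a,b)/(az+b)^n$, where $P$ is a homogeneous polynomial of degree $m$ over $\CC$, and set $R(0)=0$. Choose a finite group $V$ of periods of $\varphi$ with $\#V>p^m$, and put
\[
\Sigma(\varphi,R)=\sum_{v\in K^2/V}\varphi(v)\sum_{v'\in V}R(v+v').
\]
To see that this converges, note that $\|(a,b)\|=|az+b|$ is a norm on $K_\infty^2$. For large $\|v\|$, expand $R(v+v')$ as a power series in $v'$. Its homogeneous part of degree $j$ is $O\bigl(\|v\|^{m-n}(\|v'\|/\|v\|)^j\bigr)$, uniformly in $j$. Lemma~\ref{power} removes the parts with $j\le m$, so the inner sum is $O(\|v\|^{-n-1})$. The outer sum therefore converges in any order and may be regrouped.

Comparing two groups $V$ and $V'$ with $V+V'$ shows that $\Sigma$ is independent of $V$. Three properties follow.
\begin{enumerate}
\item[(a)] $\Sigma\bigl(\varphi,R(\,\cdot\,\gamma)\bigr)=\Sigma(\varphi^\gamma,R)$ for $\gamma\in\GL_2(K)$. To see this, replace $V$ by $V\gamma$.
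\item[(b)] $\Sigma\bigl(\varphi,a^m(az+b)^{-n}\bigr)=-f_{k,n}(\varphi)(z)$. To see this, take $V\subset0\oplus K$.
\item[(c)] If $R$ agrees away from $0$ with a polynomial $R_0$, then $\Sigma(\varphi,R)=-\varphi(0)R_0(0)$, by Lemma~\ref{power}.
\end{enumerate}

For $y\in\mathbb P^1(K)$ put
\[
L_{z,y}(a,b)=\frac{ay+b}{y-z}=a+\frac{az+b}{y-z},\qquad F_\varphi(z,y)=-\Sigma\Bigl(\varphi,\frac{L_{z,y}^m}{(az+b)^n}\Bigr).
\]
If $(a',b')=(a,b)\gamma$, then
\[
a\,\gamma z+b=\frac{a'z+b'}{cz+d},\qquad L_{\gamma z,\gamma y}(a,b)=\frac{cz+d}{\det\gamma}\,L_{z,y}(a',b').
\]
So (a) gives
\begin{equation}\label{cov}
F_\varphi|\gamma=(\det\gamma)^{n-k}F_{\varphi^\gamma}.
\end{equation}
The binomial theorem, with (b) and (c), gives
\begin{equation}\label{star}
F_\varphi=\sum_{i=0}^{\min(n-1,m)}\binom{k-n}{i}\frac{f_{k-2i,n-i}(\varphi)}{(y-z)^i}+
\begin{cases}\varphi(0)(y-z)^{-n}&\text{if }k=2n,\\0&\text{otherwise.}\end{cases}
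\end{equation}
Hence $f_{k,n}(\varphi)$ is quasi-modular, with $f_{k,n}(\varphi)^*=F_\varphi$. By Lucas' theorem, $\binom{k-n}{i}$ vanishes modulo $p$ for all $0<i<n$ exactly when $n=k$ or $n\le p^{\val_p(k-n)}$. Under the further hypotheses of the theorem we thus have $F_\varphi=f_{k,n}(\varphi)$, and \eqref{cov} becomes \eqref{law}. The form is cuspidal because every $f_{k,n}(\varphi^\gamma)$ tends to $0$ at infinity.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}\textup{(ii)}, and of \textup{(iii)}]
Assume the conditions in (ii). Let $\varphi_{n,\fb}(a,b)$ be $\phi_{n,\fb}(a)$ on $\fb\oplus\fb$ and zero elsewhere, and put $\varphi_n=\sum_{\fb\in\cB}\varphi_{n,\fb}$. These test functions are fixed by $\Gamma_1(\fn)$. We have $\sum_{b\in\fb}(az+b)^{-n}=a^{-n}\cG_n(a\fb^{-1})$. Every ideal is of the form $a\fb^{-1}$ for exactly one $\fb\in\cB$ and $q-1\equiv-1$ values of $a$. Therefore
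\[
f=\sum_{n=1}^kf_{k,n}(\varphi_n),
\]
where the terms with $a=0$ produce $c_0$. So $f$ is quasi-modular for $\Gamma_1(\fn)$.

By \eqref{star} and the same computation, the coefficient of $(y-z)^{-i}$ in $f^*$ is an $A$-expansion. For $n>i$, its coefficient function of exponent $n-i$ is $\binom{k-n}{i}c_n$. By Theorem~\ref{uniq}, modularity requires $\binom{k-n}{i}\equiv0$ for every exponent $n$ and all $0<i<n$. When this holds, $f^*-f$ equals $\varphi_{k/2}(0)(y-z)^{-k/2}$ for even $k$ and $0$ for odd $k$. This proves the criterion for modularity. If $c_k=0$, then every $f|\gamma$ tends to $0$ at infinity, by \eqref{cov}. If $c_k\ne0$, then $f$ is not a cusp form, by Lemma~\ref{bound}.
\end{proof}

\subsection{Reduction to Congruence Subgroups}

Let $\fp=(\wp)$ be a principal prime. There are infinitely many of these, by Chebotarev's theorem. We take $e=\wp$ and $j=0$ in \eqref{U}, and we put $\Gamma=\SL_2(A)$ and $\Gamma'=\eta^{-1}\Gamma\eta$. Then $B=\Gamma\cap\Gamma'$ consists of the elements of $\Gamma$ with $\wp\mid\beta$. We use two theorems of Serre.
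\begin{enumerate}
\item[(S1)] $\SL_2(A[1/\wp])$ is the amalgam of $\Gamma$ and $\Gamma'$ along $B$ \cite[II.1.4]{Trees}.
\item[(S2)] Every subgroup of finite index in $\SL_2(A[1/\wp])$ contains a principal congruence subgroup \cite[Thm.~2 and its corollaries]{Serre}.
\end{enumerate}
Their use for noncongruence forms goes back to Serre's letter in \cite{Tho}; see also \cite{CDT}. Our task is to extract from an $A$-expansion two permutation actions that agree on $B$.

\begin{lemma}\label{oneexp}
If $f\in\cM$ has an $A$-expansion with a single exponent $n$, then $f\in\cM^c$.
\end{lemma}

\begin{proof}
Let $X$ be the finite orbit $f|\Gamma$, let $D=\#X$, and let $W$ be the span of $X$. A superscript $A$ denotes the $A$-periodic elements of a space. We have $U^2g(z)=(N_{\fp^2}g)(z/\wp^2)$. By Lemmas~\ref{noconst} and~\ref{inj} we may therefore choose $\wp$ so that $U^2$ is injective on $W^A$ and $|\wp|>2\cdot D!$.

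\emph{Step 1: the sum $Z=\sum_{b\in A/\wp}W|\eta\,u(b)$ is direct.}
The space $W|\eta$ is stable under $\Gamma'$, and the $u(b)$ represent $(\Gamma_0(\wp)\cap\Gamma')\backslash\Gamma_0(\wp)$. So $\Gamma_0(\wp)$ permutes the summands. An element of the external direct sum that is fixed by $u(A)$ has the form $(g|\eta\,u(b))_b$ with $g\in W^A$, and its image in $Z$ is $Ug$. As $U$ is injective on $W^A$, the sum is direct by $(\ast)$. We also get $Z^A=UW^A$. Hence $\dim Z^A\le D$, and $U$ is injective on $Z^A$.

\emph{Step 2: an element of $B'=B\cap\Gamma_0(\wp^2)$ that fixes $f$ also fixes $f|\eta$.}
By \eqref{Us}, the form $g_0=Uf-\wp^nf=-\wp^nf_{\ge1}$ is $\fp^{-1}$-periodic. Let $L\subset W+Z$ be the span of $g_0|\Gamma_0(\wp^2)$. The set $u(\fp^{-1})\Gamma_0(\wp^2)$ is a group, namely
\[
\{\gamma\in\SL_2(K):\ \alpha,d\in A,\ \beta\in\fp^{-1},\ c\in\fp^2\}.
\]
It follows that $L$, and hence $L^A$, is stable under $u(\fp^{-1})$. Moreover
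\[
\dim L^A\le\dim Z^A+\dim W\le2D<|\wp| .
\]
So the translates of any $g\in L^A$ by $\fp^{-1}/A$ are linearly dependent. Applying $(\ast)$ to the space of linear relations among them shows that their sum is zero, that is, $Ug=0$. Step~1 now gives $(L\cap Z)^A=0$, so $L\cap Z=0$ by $(\ast)$.

If $\gamma\in B'$ fixes $f$, then $(Uf)|\gamma-Uf=g_0|\gamma-g_0$ lies in $L\cap Z$. Thus $\gamma$ fixes $Uf$. As $\gamma$ permutes the summands of $Z$ and preserves $W|\eta$, it fixes the component $f|\eta$ of $Uf$.

\emph{Step 3: gluing.}
Regard $A/\wp^i$ as a vector space over its coefficient field, which has $|\wp|$ elements and is additively generated by its squares. A subgroup of $A/\wp^i$ that is stable under multiplication by squares of units is a subspace. If its index is less than $|\wp|$, it is therefore all of $A/\wp^i$.

Let $\rho$ be the action of $\Gamma$ on $X$. The image of $\ker\rho$ in $\SL_2(A/\wp^3)$ is normal and has index at most $D!$. By the remark just made it contains all $u(x)$ and $l(x)$, so it is the whole group. Hence $\Gamma(\wp^3)$ is transitive on $X$. The group $B'$ contains both $\Gamma(\wp^3)$ and $\eta^{-1}\Gamma(\wp^3)\eta$, so it is transitive on both $X$ and $X|\eta$. These sets have $D$ elements each. By Step~2 there is a $B'$-equivariant bijection $X\to X|\eta$ sending $f$ to $f|\eta$. Use it to transport the action of $\Gamma'$ on $X|\eta$ to an action $\rho'$ on $X$.

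The subgroup $E\subset B$ on which $\rho$ and $\rho'$ agree contains $B'$ and has index at most $D!$. The group $B'$ contains $\Gamma(\wp^2)$ and lifts of all diagonal matrices in $\SL_2(A/\wp^2)$. So the same remark applies to $\{x\in A/\wp^2:l(x)\in E\}$, and $E\supset B'\,l(A)=B$. By (S1), $\rho$ extends to an action of $\SL_2(A[1/\wp])$ on the finite set $X$. By (S2), some $\Gamma(\fn)$ acts trivially on $X$.
\end{proof}

\begin{lemma}\label{cong}
Every $f\in\cM$ with an $A$-expansion lies in $\cM^c$.
\end{lemma}

\begin{proof}
For $g\in\cM$, the span of $\{g|\gamma-g:\gamma\in\Gamma(\fn)\}$ is finite-dimensional. It is therefore independent of $\fn$ once $\fn$ is sufficiently divisible; call it $\cN(g)$. This space depends only on $g$ modulo $\cM^c$, and it is zero exactly when $g\in\cM^c$. Also $\cN(g|\sigma)=\cN(g)|\sigma$ for $\sigma\in\GL_2(K)$, since every conjugate of a principal congruence subgroup contains another one.

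Fix a prime $\fp$. By Corollary~\ref{pieces} and Lemma~\ref{oneexp}, all $f^{[j,n]}$ lie in $\cM^c$. Hence $\cN(f)=\cN(f_{\ge j})$, and this space is stable under $u(\fp^{-j})$ for every $j$. It is zero by Lemma~\ref{noconst}.
\end{proof}

\subsection{Periodicity of the Coefficients}

By strong approximation, the action of $\SL_2(K)$ on $\cM^c$ extends to an action of $\SL_2$ of the finite adeles, with open stabilizers. In particular the groups $\SL_2(K_\fp)$ act, and their actions commute. This lets us work at primes that are not principal.

Fix a prime $\fp$ with valuation $v$ and uniformizer $\varpi$, and keep $e$, $r$ and $\eta$ from \eqref{U}. For $j\le s$ put
\[
H_{j,s}=\{\gamma\in\SL_2(K_\fp):\ v(\beta)\ge-j,\ v(c)\ge s,\ v(\alpha-1)\ge s-j,\ v(d-1)\ge s-j\}.
\]
This group is generated by the matrices $u(x)$ and $l(x)$ that it contains. Put $H_j=H_{j,j}$ and $I_j=H_j\cap H_{j+1}$. A form is fixed by $\Gamma_1(\fn)$ exactly when it is fixed by $H_{0,v(\fn)}$ at every prime. So an $A$-periodic form for $\Gamma(\fn)$ is a form for $\Gamma_1(\fn)$. Together with Lemma~\ref{cong}, this proves Theorem~\ref{main}(i).

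Let $H$ be either $I_j$ or a group $H_{j,s}$ with $s>j$. The $u(x)$ with $x\in\fp^{-j}/\fp^{r-j}$ represent $(H\cap\eta^{-1}H\eta)\backslash H$. Let $g\in\cM^c$ be $\fp^{-j}$-periodic and fixed by $H$. The components of these $u(x)$ away from $\fp$ fix $g|\eta$, so
\begin{equation}\label{trace}
Ug\ \text{is the trace of}\ g|\eta\ \text{from}\ H\cap\eta^{-1}H\eta\ \text{to}\ H .
\end{equation}
Thus $Ug$ is fixed by $H$. At every other prime $\eta$ normalizes the groups $H_{j',s'}$, so any of them that fixes $g$ also fixes $Ug$.

The next lemma lowers the level in the manner of Atkin and Lehner \cite{AL}.

\begin{lemma}\label{lower}
Let $g\in\cM^c$ have an $A$-expansion with $g=g_{\ge j}$, and suppose that $g$ is fixed by $H_{j,s}$ with $s>j$. Then $g_{\ge j+1}$ is fixed by $H_{j+1,s}$. It is also fixed by every group $H_{j',s'}$ at another prime that fixes $g$.
\end{lemma}

\begin{proof}
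By Corollary~\ref{pieces}, $g_{\ge j+1}$ is a polynomial in $U$ applied to $g$. It is therefore fixed by $H_{j,s}$ and by the groups at the other primes. It is also $\fp^{-j-1}$-periodic, so it is fixed by the generators of $H_{j+1,s}$.
\end{proof}

We write $\doteq$ for equality up to an additive constant.

\begin{lemma}\label{shift}
Let $g\in\cM^c$ have an $A$-expansion with coefficients $c_n(\fa)$. Suppose that $g=g_{\ge j}$ and that $g$ is fixed by $H_j$. Then the element $\delta=\delta(\varpi)$ of $\SL_2(K_\fp)$ satisfies
\[
g|\delta\doteq\sum_{v(\fa)>j}\ \sum_nc_n(\fa)\,\cG_n(\fp\fa).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lower}, $g_1=g_{\ge j+1}$ is fixed by $H_{j+1}$. By Corollary~\ref{pieces}, $g-g_1=Ug'$ for a $\fp^{-j}$-periodic form $g'$ fixed by $I_j$. By \eqref{trace}, the trace of $g-g_1$ from $I_j$ to $H_j$ equals the trace of $g'|\eta$ from $I_j\cap I_{j-r}=H_{j+1}\cap H_{j-r}$ to $H_j$. But $g'|\eta$ is fixed by the intermediate group $H_j\cap H_{j-r}\subset I_{j-r}$, in which $H_{j+1}\cap H_{j-r}$ has index $|\fp|$. So this trace is zero.

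The trace of $g$ from $I_j$ to $H_j$ is $(|\fp|+1)g=g$. Hence $g$ is also the trace of $g_1$. With $\omega_j=\mat{0}{\varpi^{-j}}{-\varpi^j}{0}\in H_j$, this reads
\[
g=\sum_{x\in\fp^j/\fp^{j+1}}g_1|l(x)+g_1|\omega_j^{-1},
\]
where all matrices are taken in $\SL_2(K_\fp)$. Apply $\omega_{j+1}$. It fixes $g_1$ and conjugates $l(x)$ to $u(-\varpi^{-2j-2}x)$. Moreover $\omega_j^{-1}\omega_{j+1}=\delta$, and $\omega_j$ fixes $g$. We obtain
\[
g|\delta=\sum_{x\in\fp^{-j-2}/\fp^{-j-1}}g_1(z+x)+g_1|\delta=\sum_{v(\fa)=j+1}\sum_nc_n(\fa)\,\cG_n(\fp\fa)+g_{\ge j+1}|\delta .
\]
The form $g_{\ge j+1}$ satisfies the hypotheses with $j+1$ in place of $j$, so we can iterate. The remainder $g_{\ge J}|\delta$ is $A$-periodic and fixed by $\delta^{-1}H_J\delta=H_{J+2}$. It is therefore a power series in $t_{\fp^{J+2}}$, and it is constant modulo $t^{|\fp|^{J+2}}$. Letting $J\to\infty$ proves the lemma.
\end{proof}

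\begin{proof}[Proof of necessity in Theorem~\ref{main}\textup{(ii)}]
Let $f$ be quasi-modular for $\Gamma_1(\fn)$. By Lemma~\ref{bound}, $c_n=0$ for $n>k$. Take any factorization $\fn=\fd\fm$ and put $g=f_\fd$. Repeated use of Lemma~\ref{lower} shows that $g$ is fixed by $H_{v(\fd),v(\fn)}$ at every prime.

Let $0\ne\varepsilon\in A$ satisfy $\varepsilon\equiv1\bmod\fm$. We compute the action of the global matrix $\delta(\varepsilon)$ on $g$ in two ways. Directly,
\[
g|\delta(\varepsilon)=\varepsilon^kg(\varepsilon^2z)\doteq\sum_{\fd\mid\fa}\sum_n\varepsilon^{k-2n}c_n(\fa)\,\cG_n(\varepsilon^2\fa).
\]
Now act one prime at a time. If $\fp\nmid\varepsilon$, the component of $\delta(\varepsilon)$ at $\fp$ lies in $H_{v(\fd),v(\fn)}$ and fixes $g$. If $\fp\mid\varepsilon$, then $v(\fd)=v(\fn)$, so Lemma~\ref{shift} applies with $j=v(\fd)$. Its output satisfies the same hypotheses with $j+2$ in place of $j$, and the hypotheses at other primes are preserved. Also $\delta(x)$ lies in $H_j$ when $x$ is a unit. Applying the lemma $v(\varepsilon)$ times at each $\fp\mid\varepsilon$ gives
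\[
g|\delta(\varepsilon)\doteq\sum_{\varepsilon\fd\mid\fa}\sum_nc_n(\fa)\,\cG_n(\varepsilon\fa).
\]
Comparing the two expressions by Theorem~\ref{uniq}, we find that
\begin{equation}\label{mult}
c_n(\varepsilon\fa)=\varepsilon^{k-2n}c_n(\fa)\qquad\text{if }\fd\mid\fa\text{ and }\varepsilon\equiv1\bmod\fm .
\end{equation}

Let $a,a'\in\fb$ be non-zero and congruent modulo $\fn\fb$. Take
\[
\fd=a\fb^{-1}+\fn=a'\fb^{-1}+\fn,\qquad\fm=\fn\fd^{-1}.
\]
At a prime dividing $\fm$ we have $v(a\fb^{-1})=v(\fd)$, and hence $v(a'/a-1)\ge v(\fm)$. The Chinese remainder theorem gives non-zero $\varepsilon,\varepsilon'\in A$, both congruent to $1$ modulo $\fm$, with $\varepsilon a=\varepsilon'a'$. By \eqref{mult},
\[
\frac{c_n(a\fb^{-1})}{a^{k-2n}}=\frac{c_n(\varepsilon a\fb^{-1})}{(\varepsilon a)^{k-2n}}=\frac{c_n(a'\fb^{-1})}{(a')^{k-2n}} .
\]
Thus $c_n$ is periodic of degree $k-2n$ modulo $\fn$.

By the sufficiency already proved, there is a form in $\cM$ with the same functions $c_n$ for $n\ge1$ and with the constant term stated in (ii). Its difference with $f$ is a constant in $\cM$, which is zero by Lemma~\ref{noconst}.
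\end{proof}

\begin{rmk}
By \eqref{cov}, a form with an $A$-expansion at infinity is a sum of series $f_{k,n}(\varphi)$ at every other cusp. For general $\varphi$ these series involve translates $\cG_n(\fa)(z+x)$ with $x\in K$. Theorem~\ref{construct} covers them. Theorem~\ref{main} classifies the expansions of Definition~\ref{defexp}, and we make no claim about arbitrary series in such translates.
\end{rmk}

\end{document}
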